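\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\Cube}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[A short proof of the legacy data reduction theorem]{A short proof of
the reduction theorem for legacy data observations of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sullivan, McKerns, Meyer, Theil, Owhadi and Ortiz showed that the optimal
bounds on the failure probability of a partially observed Lipschitz function
of independent inputs, given a lower bound on its mean, can be computed using
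input distributions with two atoms each. Their proof rests on the
extreme-point theory of moment sets. We give a self-contained proof that
replaces this theory by two applications of the fact that a function is
somewhere at least as large as its average. No convexity theorem, duality or
regularity of measures is used. The proof also gives slightly more: the input
spaces need only be separable, and the full and reduced problems attain
exactly the same set of failure probabilities.
\end{abstract}

\maketitle

\section{Introduction and Outline}

\subsection{Introduction}

Suppose that a system has independent random inputs and fails when its
response $G$ is at most a threshold $\theta$. We know Lipschitz constants for
$G$, its values on a fixed set of past experiments, and a lower bound on its
mean. The sharpest bounds on the probability of failure are then found by
optimizing over all functions and product measures that fit this information.
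The main theorem of Sullivan et al.\ \cite[Theorem 4.2]{SMMTOO} makes this
problem finite-dimensional: each input may be assumed to take at most two
values, and the function need only be specified on the resulting grid.

The proof in \cite{SMMTOO} quotes two results. One is McShane's extension
theorem \cite{McShane}, which takes a few lines to prove. The other, which
carries the difficulty, is the reduction theorem of Owhadi et al.\
\cite{OUQ}. That theorem depends on Winkler's description of the extreme
points of moment sets \cite{Winkler} and on the Choquet-type integral
representation of von Weizs\"acker and Winkler \cite{WW}, which is why the
input spaces are assumed to be Radon.

Parts of this theory have since been simplified. Pinelis \cite{Pinelis16}
describes the extreme points by elementary means. Henrion, Kru\v{z}\'ik and
Weis \cite{HKW} avoid the integral representation by combining Richter's
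theorem \cite{Richter} with finite-dimensional convex geometry. The shortest
established route that we know also starts from Richter's theorem, itself
proved by supporting hyperplanes, induction on dimension and
Carath\'eodory's theorem. It yields three atoms per input, and a linear
programming step then removes one of them; see \cite[\S6.6]{SDR}.

The present proof needs none of these results, because it picks the two atoms
directly. The following example shows how.

\begin{eg}
Let there be one input, with law $\mu$, let $g$ be an integrable response,
and suppose that the failure set $F=[g\le\theta]$ has $0<\mu(F)<1$. At some
$s\in F$ the value of $g$ is at least its average over $F$. The complement of
$F$ contains a point $t$ with the corresponding property. Moving the mass of
$F$ to $s$, and all other mass to $t$, preserves the probability of failure
and does not lower the mean.

With several inputs, fixing one of them leaves a conditional failure
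probability $u$ and a conditional mean $v$, and $u$ is no longer an
indicator. Regard $(u,v)$ as a cloud of mass in the plane, and cut it
vertically through its centre of mass. The line joining the centres of the
two parts passes through the centre of the whole. Each part has a point on or
above this line. The chord between those two points therefore passes through
or above the centre of the whole, and its ends are the required atoms.
\end{eg}

Several ingredients are borrowed. Treating one marginal at a time goes back
to Hoeffding \cite{Hoeffding} and is also the method of \cite{OUQ}. The use
of McShane's theorem is as in \cite{SMMTOO}. The line through two group means
is familiar from Wald's method of line fitting \cite{Wald}. The closest
earlier idea is the decomposition of a centred law into centred two-point
laws, used in the Skorokhod embedding \cite[Ch.~14]{Kallenberg} and studied
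in \cite{Pinelis09}. That construction also pairs points on opposite sides of
the mean, and it can be adapted to prove Lemma \ref{lem:two} below, but we do
not need to build a mixture. We claim no novelty for the statement of that
lemma. The contribution is its direct proof and the resulting proof of the
theorem.

\subsection{Outline}

Section \ref{sec:review} states the problem and proves the extension lemma.
Section \ref{sec:bounds} proves the two-point lemma and the reduction
theorem. Section \ref{sec:remarks} comments on the dimension count and on the
scope of the method.

\section{Review and Notation}
\label{sec:review}

\subsection{Notation}

Fix non-empty separable metric spaces $(\X_k,d_k)$ and constants $L_k\ge0$,
for $k=1,\dots,K$. On $\X:=\X_1\times\dots\times\X_K$ define the pseudometric
\[
  d_L(x,x'):=\sum_{k=1}^K L_k\,d_k(x^k,x'^k).
\]
A real function $g$ on a subset of $\X$ is \emph{short} if
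$|g(x)-g(x')|\le d_L(x,x')$ for all $x,x'$ in its domain. Measures are Borel
probability measures. Separability serves only to identify the Borel
$\sigma$-algebra of $\X$ with the product $\sigma$-algebra, so that short
functions on $\X$, being continuous, are product measurable. Radon spaces, as
defined in \cite{SMMTOO}, are separable.

\subsection{UQ Problem Formulation}

Fix a short function $G\colon\X\to\R$, an arbitrary observation set
$\Obs\subseteq\X$, and $m,\theta\in\R$. The admissible scenarios are
\[
  \A:=\left\{(g,\mu)\;\middle|\;
  \begin{array}{c}
    g\colon\X\to\R\text{ is short, and } g=G\text{ on }\Obs,\\
    \mu=\mu_1\otimes\dots\otimes\mu_K,\text{ and }\E_\mu[g]\ge m
  \end{array}\right\}.
\]
We allow $\E_\mu[g]=+\infty$, provided that the negative part of $g$ is
integrable. Everything below also holds if $g$ is required to be integrable.

For $x_0,x_1\in\X$ and $\eps\in\{0,1\}^K$, write
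$x_\eps:=(x^1_{\eps_1},\dots,x^K_{\eps_K})$, and let $\Cube(x_0,x_1)$ be the
set of all such points. The product measures concentrated on this discrete
cube are those of the form
\begin{equation}
  \label{eq:product}
  \mu=\bigotimes_{k=1}^K
  \bigl(p_k\delta_{x_0^k}+(1-p_k)\delta_{x_1^k}\bigr),
  \qquad p\in[0,1]^K.
\end{equation}
The reduced scenarios are
\[
  \A_\Delta:=\left\{(g,\mu)\;\middle|\;
  \begin{array}{c}
    \text{for some }x_0,x_1\in\X,\ \mu\text{ has the form \eqref{eq:product}},\\
    g\colon\Cube(x_0,x_1)\cup\Obs\to\R\text{ is short},\\
    g=G\text{ on }\Obs,\text{ and }\E_\mu[g]\ge m
  \end{array}\right\}.
\]

\subsection{Extension of Partially-Defined Functions}

For completeness we include McShane's argument.

\begin{lem}[McShane \cite{McShane}]
\label{lem:extend}
A short function $g$ on a non-empty set $E\subseteq\X$ has a short extension
to $\X$.
\end{lem}

\begin{proof}
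Put $\bar g(x):=\inf_{z\in E}\bigl(g(z)+d_L(x,z)\bigr)$. For any $z_0\in E$,
shortness and the triangle inequality give
\[
  g(z_0)-d_L(x,z_0)\le\bar g(x)\le g(z_0)+d_L(x,z_0).
\]
So $\bar g$ is finite and equals $g$ on $E$. The triangle inequality also
gives $\bar g(x)\le\bar g(x')+d_L(x,x')$ for all $x,x'$.
\end{proof}

\section{Optimal Bounds on Probabilities}
\label{sec:bounds}

\subsection{Two Points Suffice}

The next lemma replaces all of the moment theory.

\begin{lem}[Two-point lemma]
\label{lem:two}
Let $u,v\colon T\to\R$ be integrable functions on a probability space
$(T,\lambda)$. Then there are $s,t\in T$ and $p\in[0,1]$ such that
$\nu:=p\delta_s+(1-p)\delta_t$ satisfies
\[
  \E_\nu[u]=\E_\lambda[u]
  \qquad\text{and}\qquad
  \E_\nu[v]\ge\E_\lambda[v].
\]
\end{lem}

\begin{proof}
Subtracting constants, assume that $\E_\lambda[u]=\E_\lambda[v]=0$. Note that
a function with integral zero over a set of positive measure is non-negative
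at some point of that set. If $u=0$ almost surely, apply this to $v$ on
$[u=0]$ and take $s=t$ to be the point obtained.

Otherwise, $A:=[u\ge0]$ and $B:=[u<0]$ both have positive measure. Put
\[
  w:=v-cu,\qquad
  c:=\frac{\int_B v\,\mathrm{d}\lambda}{\int_B u\,\mathrm{d}\lambda}.
\]
Then $w$ has integral zero over $B$ and over $T$, and hence over $A$. So there
are $s\in A$ and $t\in B$ with $w(s)\ge0$ and $w(t)\ge0$. Since
$u(t)<0\le u(s)$, we can choose $p\in[0,1]$ so that $\E_\nu[u]=0$. Then
$\E_\nu[v]=\E_\nu[w]\ge0$.
\end{proof}

\subsection{Finite-Dimensional Reduction Theorem}

The following statement contains \cite[Theorem 4.2]{SMMTOO}.

\begin{thm}[Finite-dimensional reduction]
\label{thm:main}
The full and reduced scenarios attain the same failure probabilities:
\begin{equation}
  \label{eq:same}
  \{\mu[g\le\theta]\mid(g,\mu)\in\A\}
  =\{\mu[g\le\theta]\mid(g,\mu)\in\A_\Delta\}.
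\end{equation}
In particular,
\[
  \sup_{\A}\mu[g\le\theta]=\sup_{\A_\Delta}\mu[g\le\theta]
  \qquad\text{and}\qquad
  \inf_{\A}\mu[g\le\theta]=\inf_{\A_\Delta}\mu[g\le\theta].
\]
Moreover, the number of parameters describing $\A_\Delta$ is
\begin{equation}
  \label{eq:dim}
  2\sum_{k=1}^K\dim(\X_k)+2^K+K.
\end{equation}
\end{thm}

\begin{proof}
If $(g,\mu)\in\A_\Delta$, extend $g$ to $\X$ by Lemma \ref{lem:extend}. This
changes no value on $\Obs$ or on the cube that carries $\mu$, so it gives a
member of $\A$ with the same failure probability.

Conversely, let $(g,\mu)\in\A$ and put $f:=\one[g\le\theta]$. Choose a
$\mu$-integrable $h\le g$ with $\E_\mu[h]\ge m$: take $h=g$ if
$\E_\mu[g]<\infty$, and otherwise $h=\min(g,N)$ with $N$ large.

Fix $k$, and let $\rho$ be the product of the marginals other than $\mu_k$.
Writing the $k^{\text{th}}$ variable first, set
\[
  u(t):=\E_\rho[f(t,\cdot)],\qquad v(t):=\E_\rho[h(t,\cdot)].
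\]
By Fubini's theorem, these integrals converge absolutely for all $t$ in a
Borel set $T\subseteq\X_k$ with $\mu_k(T)=1$, and $u,v$ are
$\mu_k$-integrable with means $\E_\mu[f]$ and $\E_\mu[h]$. Replace $\mu_k$ by
the two-point measure that Lemma \ref{lem:two} provides on $(T,\mu_k)$. Its
atoms lie in $T$, so $h$ is integrable for the new product measure. The mean
of $f$ is unchanged, the mean of $h$ has not decreased, and the other
marginals are untouched.

Doing this for $k=1,\dots,K$ in turn produces a measure $\nu$ of the form
\eqref{eq:product} with
\[
  \nu[g\le\theta]=\mu[g\le\theta]
  \qquad\text{and}\qquad
  \E_\nu[g]\ge\E_\nu[h]\ge m.
\]
Together with the restriction of $g$ to $\Cube(x_0,x_1)\cup\Obs$, it forms a
member of $\A_\Delta$. This proves \eqref{eq:same}.

Finally, a reduced scenario is specified by the two points $x_0,x_1$, the $K$
weights $p_k$ and the $2^K$ values $y_\eps:=g(x_\eps)$, which gives
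\eqref{eq:dim}.
\end{proof}

In these parameters, put $\pi_\eps:=\prod_k p_k^{1-\eps_k}(1-p_k)^{\eps_k}$.
The optimal bounds are the supremum and infimum of
$\sum_\eps\pi_\eps\one[y_\eps\le\theta]$ subject to
\begin{equation}
  \label{eq:constraints}
  |y_\eps-y_{\eps'}|\le d_L(x_\eps,x_{\eps'}),\qquad
  |y_\eps-G(z)|\le d_L(x_\eps,z),\qquad
  \sum_\eps\pi_\eps y_\eps\ge m,
\end{equation}
for all $\eps\ne\eps'$ and $z\in\Obs$. Indeed, the first two conditions force
equal values at coinciding points, and they say exactly that the $y_\eps$ and
$G|_{\Obs}$ together define a short function.

\section{Further Remarks}
\label{sec:remarks}

\begin{rmk}[The dimension count]
In \cite{SMMTOO} the number \eqref{eq:dim} is denoted $\dim(\A_\Delta)$, and
it is obtained by the same count of unknowns. It must be read in that sense
in general, since the constraints can make the feasible set smaller, or even
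empty. In the non-degenerate case the count is exact. Suppose that $\Obs$ is
finite and that some parameter tuple satisfies \eqref{eq:constraints}
strictly, with $x_0^k\ne x_1^k$ and $0<p_k<1$ for every $k$. By continuity,
all tuples in a small neighbourhood are feasible. They give distinct
scenarios, because a scenario determines its atoms, weights and values up to
exchanging the two atoms of a marginal. Thus an open subset of
$\X^2\times(0,1)^K\times\R^{2^K}$ parametrizes a part of $\A_\Delta$
bijectively. When the $\X_k$ are intervals or manifolds, this subset has
dimension \eqref{eq:dim}.
\end{rmk}

\begin{rmk}[Why a third atom never appears]
Lemma \ref{lem:two} is false with two equalities. For the uniform measure on
$\{-1,0,1\}$, with $u(t)=t$ and $v(t)=t^2$, a centred measure on at most two
of these points gives $v$ the mean $0$ or $1$, never $2/3$. This is why the
route through Richter's theorem, which matches both means, passes through
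three atoms. Here the mean constraint is one-sided, so the single equality
can be spent on the objective. That choice also settles the supremum and the
infimum together.
\end{rmk}

\begin{rmk}[Scope]
The proof of \eqref{eq:same} applies unchanged when $\one[g\le\theta]$ is
replaced by $r(x,g(x))$ for any bounded Borel function
$r\colon\X\times\R\to\R$. It does use the fact that there is only one moment
constraint, as in \cite[Theorem 4.2]{SMMTOO}. We do not reprove the more
general theorem of \cite{OUQ}, which allows several.
\end{rmk}

\end{document}
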